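\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wi}{\mathcal{W}_{\mathrm{inc}}}
\newcommand{\Wa}{\mathcal{W}^{\mathrm{app}}}
\newcommand{\Ra}{R^{\mathrm{app}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ua}{\mathbf{u}^{\mathrm{app}}}
\DeclareMathOperator{\sgn}{sgn}
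\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Near-critical reflection of internal wave beams]{A short proof of consistency and stability\\ for the near-critical reflection of internal wave beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An internal gravity wave beam that meets a slope at nearly its own angle creates a strong boundary layer, which radiates a second harmonic and a mean flow. Bianchini and Paul built an approximate solution of the Boussinesq system with this structure and compared it with the Leray solution. We give a short, self-contained proof of their consistency and stability theorem. Because the velocity vanishes at the wall, the quadratic term is weak in the thinnest layer. One elementary lemma then corrects the nonlinear interactions, and no viscous problem has to be solved for the radiated waves. The proof covers narrower beams than the original one. Our estimates also display the viscous damping of the incident beam, which the original statement omits and which matters only when the nonlinearity is very weak.
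\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the two-dimensional Boussinesq system above a flat slope of angle $\gamma\in(0,\frac\pi2)$. Put $s=\sin\gamma$ and $c=\cos\gamma$. In coordinates $(x,y)\in\R^2_+=\R\times(0,\infty)$ along and across the slope, the velocity $\uu=(u,w)$ and the buoyancy $b$ satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
\de_t u-sb+\de_x p-\eps\nu_0\Delta u+\delta\,\uu\cdot\nabla u&=0,\\
\de_t w-cb+\de_y p-\eps\nu_0\Delta w+\delta\,\uu\cdot\nabla w&=0,\\
\de_t b+su+cw-\eps\kappa_0\Delta b+\delta\,\uu\cdot\nabla b&=0,\\
\de_xu+\de_yw&=0,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{eq:bc}
u=w=\de_yb=0\qquad\text{at }y=0.
\end{equation}
The constants $\nu_0,\kappa_0>0$ are fixed, and $\eps,\delta>0$ are small. When $\eps=\delta=0$, the system has plane wave solutions proportional to $e^{-i\omega t+ikx+imy}$, where
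\begin{equation}\label{eq:disp}
\omega^2(k^2+m^2)=(ck-sm)^2 .
\end{equation}
As $\omega^2\to s^2$, one root $m$ of \eqref{eq:disp} goes to infinity and the reflected wave collapses onto the wall. We study the near-critical regime $\omega^2-s^2=O(\eps^{1/3})$, for an incident beam of width $\sigma$.

\subsection*{Comparison with the existing literature and presentation of our results}
Dauxois and Young \cite{DY} described this regime by formal asymptotics. Bianchini, Dalibard and Saint-Raymond \cite{BDS} proved consistency and $L^2$ stability for wave packets, with an artificial corrector in place of the radiated mean flow. The linear problem with viscosity and diffusivity of different orders is treated in \cite{BO}. Bianchini and Paul \cite{BP} passed to beams and kept the mean flow as a true wave. Our subject is their main result, \cite[Theorem 2.8]{BP}, of which we know no other proof. We do not discuss their further theorems on higher-order approximation and on localization.

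The proof in \cite{BP} expands the roots of a sextic in three frequency regimes and sorts nine quadratic interactions by size. It corrects two families of interactions, solves a viscous boundary problem for the mean flow and another for the second harmonic, and estimates the resulting slowly decaying modes. Three observations remove most of this work.
\begin{enumerate}
\item After lengths are divided by $\sigma$, all fields have bounded frequencies in $(t,x)$. Such functions form an algebra, and the estimates reduce to inequalities between weights in $y$, with one small parameter.
\item The linear solution satisfies \eqref{eq:bc}, so it is small in the sublayer of thickness $\eps^{1/2}$. Once the weights record this, viscosity is a perturbation in the equation for the quadratic corrector, even inside the sublayer. One lemma handles all interactions that involve a boundary layer.
\item The second harmonic and the mean flow can then be taken to be exact \emph{inviscid} waves, whose energy is given by Plancherel's theorem.
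\end{enumerate}

Several ideas are borrowed. The general scheme is that of \cite{BDS,BP}: exact modes for the linear layer, following \cite{GP}; a $2\times2$ system for the tangential velocity and the buoyancy of the corrector; and an energy estimate. Our weights are a variant of the conormal estimates usual in boundary layer theory, see for instance \cite{MR}. Restoring boundary conditions by an explicit profile that solves no equation goes back at least to Kato \cite{K}, and is also done in \cite{BDS}. That a beam hardly interacts with itself is well known \cite{TA}. The only outside result on \eqref{eq:system} that we use is the classical one in Remark \ref{rmk:leray}.

\subsection*{Notation and conventions}
We write $\W=(u,w,b)$, and read $\nabla p$ as $(\de_xp,\de_yp,0)$ in vector equations. We set $A\W=(-sb,-cb,su+cw)$, so that $A$ is skew-symmetric, and $D=\mathrm{diag}(\nu_0,\nu_0,\kappa_0)$. Stream functions follow the convention $(u,w)=(\de_y\psi,-\de_x\psi)$. The constants $C$ and $c_0>0$, and those in $\lesssim$ and $O(\cdot)$, may change from line to line. They depend only on $\gamma,\nu_0,\kappa_0$, on the numbers $\eta,M$ below, and on the orders of derivatives and weights.

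\section{Main results}\label{sec:results}

\begin{definition}[Beams and boundary layers]\label{def:beam}
Fix $\eta,M>0$.
\begin{enumerate}[label=(\Roman*)]
\item An \emph{incident beam wave} is a real field
\begin{equation}\label{eq:inc}
\Wi=\frac{\sigma}{\eps^{1/6}}\int_0^{2\pi}\!\!\int_\eta^{M/\sigma}\Psi(K,\theta)\Big(\frac mK,-\frac kK,\,i\Big)e^{-i\omega t+ikx+imy}\,K\,dK\,d\theta,
\end{equation}
where $(k,m)=K(\sin(\theta+\gamma),\cos(\theta+\gamma))$ and $\omega=\sin\theta$. The amplitude satisfies $|\Psi|\le M$ and vanishes unless $\dist(\theta,\gamma+\pi\mathbb Z)\le M\eps^{1/3}$.
\item A \emph{beam wave} is a superposition, with compactly supported amplitude in $(\omega,k)$, of modes $\mathbf Xe^{-i\omega t+ikx+imy}$ of the inviscid linear system. It is a \emph{mean flow} if its frequencies satisfy $\omega=O(\eps^{1/3})$, and a \emph{second harmonic} if $|\omega|=2s+O(\eps^{1/3})$. As in \cite{BP}, modes with $|\omega|>1$ are evanescent.
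\item A \emph{boundary layer beam wave}, or \emph{layer} for short, is a finite sum of superpositions of modes $\mathbf Xe^{-i\omega t+ikx-\lambda y}$ with $\re\lambda\ge c_0\eps^{-1/3}$. As in \cite{BP}, the superposition runs over the incident wave vectors or, for terms generated by the nonlinearity, over pairs of them.
\end{enumerate}
\end{definition}

The incident beams of \cite{BP} have $\Psi=\widehat\Psi_{\eps,\sigma}e^{-ikx_0}K/m$, where $\widehat\Psi_{\eps,\sigma}$ is a product of smooth cut-offs. The factor $K/m$ comes from their normalization of the eigenvector. It is bounded unless $\gamma=\frac\pi4$, where that normalization is singular and must be replaced by ours.

\begin{assumption}[Range of the parameters]\label{ass}
For a sufficiently small $h_0=h_0(\gamma,\nu_0,\kappa_0,\eta,M)>0$,
\[
0<\sigma\le1,\qquad \eps\sigma^{-2}\le h_0^3,\qquad 0<\delta\le M\eps^{1/2}\sigma^{2/3}.
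\]
\end{assumption}

For small $\eps$ this contains the range $\sigma>\eps^\mu$, $\mu<\frac18$, of \cite{BP}.

\begin{remark}[Leray solutions]\label{rmk:leray}
Let $\mathbb V$ be the space of $\W\in H^1(\R^2_+)^3$ with $\operatorname{div}\uu=0$ and $\uu|_{y=0}=0$. For each initial datum in $\mathbb V$, problem \eqref{eq:system}--\eqref{eq:bc} has a unique weak solution in $C(\R_+;\mathbb V')\cap L^\infty(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;\mathbb V)$, see \cite[Proposition 1.1]{BDS}. Ladyzhenskaya's inequality gives $\de_t\W\in L^2_{\rm loc}(\R_+;\mathbb V')$, which justifies energy identities as for the two-dimensional Navier--Stokes equations \cite[Chapter III]{T}.
\end{remark}

\begin{theorem}[Consistency and stability]\label{thm:main}
Under Assumption \ref{ass}, for every incident beam wave $\Wi$ there is a real, divergence-free field
\[
\Wa=\Wi+\W_{\rm BL}+\W_{\rm II}+\W_{\rm MF}
\]
that satisfies \eqref{eq:bc}, where $\W_{\rm BL}$ is a boundary layer beam wave, $\W_{\rm II}$ is a second harmonic and $\W_{\rm MF}$ is a mean flow. It has the following properties for all $t\ge0$.

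$(i)$ For a suitable pressure, $\Wa$ solves \eqref{eq:system} up to a remainder $\Ra$ with
\begin{equation}\label{eq:cons}
\|\Ra(t)\|_{L^2(\R^2_+)}\le C\big(\delta\eps^{1/6}\sigma^{-2}+\eps\sigma^{-2}\big).
\end{equation}
In particular $\|\Ra(t)\|_{L^2(\R^2_+)}\lesssim\eps^{2/3}\sigma^{-4/3}$.

$(ii)$ The Leray solution $\W$ with $\W(0)=\Wa(0)$ satisfies
\begin{equation}\label{eq:stab}
\|\Wa(t)-\W(t)\|^2_{L^2(\R^2_+)}\le C\big(\delta\eps^{5/6}\sigma^{-10/3}+\eps^2\sigma^{-4}t^2\big)\exp\big(C\delta\eps^{-1/2}\sigma^{-2/3}t\big).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{BP}]\label{rmk:compare}
The remainder bound stated there is $\max\{\delta\eps^{1/6}\sigma^{-2},\delta^2\eps^{-1/3}\sigma^{-5/2}\}$, and the prefactor in the stability estimate is $\delta\eps^{5/6}\sigma^{-10/3}$. Our statement differs in two places.

(a) The second terms in \eqref{eq:cons} and \eqref{eq:stab} are absent from \cite[Theorem 2.8]{BP}. They are absorbed by the first terms when $\delta\gtrsim\eps^{5/6}$ and $\delta\gtrsim\eps^{13/18}\sigma^{2/9}$ respectively, in the second case after enlarging $C$ in the exponent. Both conditions hold in the main regime $\delta\approx\eps^{1/2}\sigma^{2/3}$. These terms measure the viscous damping of $\Wi$. This error is found in \cite[Proposition 3.1]{BP} and left out of the final count, but it cannot be left out for all $\delta$.

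Indeed, fix $\eps,\sigma$ and let $\delta\to0$. The approximate solution, theirs or ours, tends to $\Wi$ plus a linear layer. Either bound without its second term would make this limit an exact solution of the linear viscous system for $t>0$, hence for all $t$ by analyticity. At each $(\omega,k)$, the function $e^{imy}$ is linearly independent of decaying exponentials. So the incident plane waves would solve the viscous system by themselves, which is impossible because they are undamped.

(b) We display the constant in the exponent. In \cite{BP} it is implicit in the Lipschitz bound on $\Wa$. It only reflects the normalization of the amplitude: replacing $(\Psi,\delta)$ by $(\Psi/C,C\delta)$ divides the solution by $C$, so the constant can be taken to be $1$ when $|\Psi|\le M/C$.
\end{remark}

\subsection*{Rescaling and weights}
Set
\[
\tau=\eps^{1/3},\qquad h=\eps^{1/3}\sigma^{-2/3},\qquad \alpha=\delta\eps^{1/6}\sigma^{-2},\qquad \Lambda=\alpha h^{-2}=\delta\eps^{-1/2}\sigma^{-2/3}.
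\]
Assumption \ref{ass} says that $\tau\le h\le h_0$ and $\Lambda\le M$. We write $\W(t,x,y)=\eps^{1/6}\sigma^{-1}\widetilde\W(t,x/\sigma,y/\sigma)$ and \emph{work from now on with $\widetilde\W$}, without the tilde. The system becomes
\begin{equation}\label{eq:scaled}
\LL\W+\nabla p+\alpha\,\uu\cdot\nabla\W=0,\qquad\operatorname{div}\uu=0,\qquad\text{where }\LL=\de_t+A-h^3D\Delta .
\end{equation}
The original $L^2$ norm becomes $\|f\|=\tau^{1/2}\|f\|_{L^2(\R^2_+)}$, with inner product $\langle\cdot,\cdot\rangle$. The condition defining a layer becomes $\re\lambda\gtrsim\sigma^{1/3}/h$.

Every function that we construct is \emph{band-limited}: it has the form $f=\iint\widehat f(\omega,k,y)e^{-i\omega t+ikx}\,d\omega\,dk$, with $\widehat f$ supported where $|k|\lesssim1$ and $\dist(\omega,\{0,\pm s,\dots,\pm4s\})\lesssim\tau$. We measure it by the function of $y$
\[
[f](y)=\tau^{1/2}\|\widehat f(\cdot,\cdot,y)\|_{L^2(\R^2)}.
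\]
The main layer will have thickness $h$ and the sublayer $h^{3/2}$. Accordingly, let
\[
d=\min(y+h^{3/2},h),\qquad r=\frac dh\in[h^{1/2},1],\qquad \rho=\frac1{1+y/h},\qquad z=\frac y{h^{3/2}}.
\]
For a positive weight $\varphi(y)$, we write
\[
f\prec\varphi\qquad\text{if}\qquad[\de_y^jf]\lesssim\varphi\,d^{-j}\quad\text{for every }j\ge0.
\]

\begin{lemma}\label{lem:rules}
The following rules hold for band-limited functions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_{t,x}|f|+\sup_t\|f\|_{L^2_x}\lesssim[f]$. Hence $f\prec\varphi$ implies $\|f(t)\|\lesssim h^{1/2}\|\varphi\|_{L^2(\R_+)}$, and $f\prec\rho$ implies $\|f(t)\|\lesssim h$.
\item If $f\prec\varphi$ and $g\prec\varphi'$, then $fg\prec\varphi\varphi'$. Also $\de_tf,\de_xf\prec\varphi$, $\de_yf\prec\varphi/d$, and $h^3\Delta f\prec hr^{-2}\varphi\le\varphi$.
\item If $f\prec\rho^n$ with $n>1$, then $\int_y^\infty f\prec h\rho^{n-1}$.
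\item $h^{-3j/2}e^{-c_0z}\lesssim hr^{-2}\rho^nd^{-j}\le\rho^nd^{-j}$ for all fixed $j,n\ge0$.
\item Let $\operatorname{div}\uu=0$, $w|_{y=0}=0$, $[w]\lesssim1$ and $u\prec r^\ell/h$ with $\ell\ge0$. Then $w\prec r^{\ell+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The frequencies $\omega$ fill a set of measure $O(\tau)$ and $k$ is bounded. So the Cauchy--Schwarz inequality and Plancherel's theorem give the first bound in (a), and the others follow from $\tau\le h$. Next, $[fg]\le\sup_{t,x}|f|\,[g]\lesssim[f][g]$, and (b) follows from Leibniz' rule and $h^3d^{-2}=hr^{-2}\le1$. Rule (c) follows from $\int_y^\infty\rho^n=h\rho^{n-1}/(n-1)$ and $d\le h$. Rule (d) holds because $1/\rho$ and $d/h^{3/2}=r/h^{1/2}$ are at most $1+z$. For (e), we have $\de_yw=-\de_xu\prec r^{\ell+1}/d$. Since $r$ is nondecreasing, also $[w]\lesssim\min(1,yr^\ell/h)\le r^{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
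The field $\Wa$ is constructed in Corollary \ref{cor:app}. It belongs to $C^1(\R;H^2)$, and its remainder is $\Ra=R_1+\alpha E$, where, uniformly in $t$,
\begin{equation}\label{eq:key}
\|R_1\|\lesssim h^3+\Lambda\alpha,\qquad\|E\|\lesssim h^{1/4},\qquad\int_0^\infty[E]\,dy\lesssim h^{1/2},\qquad\|\nabla\Wa\|_{L^\infty}\lesssim h^{-2}.
\end{equation}
Thus $\|\Ra\|\lesssim\alpha+h^3\lesssim h^2$, which is $(i)$.

For $(ii)$, let $V=\W-\Wa$, with velocity $\mathbf v$. Then
\[
\LL V+\nabla(p-p^{\rm app})+\alpha\,\uu\cdot\nabla V+\alpha\,\mathbf v\cdot\nabla\Wa=-\Ra .
\]
Both fields satisfy \eqref{eq:bc}. When we test against $V$, the pressure, $A$ and the transport by $\uu$ contribute nothing. With $c_1=\min(\nu_0,\kappa_0)$ we get
\[
\frac12\frac{d}{dt}\|V\|^2+c_1h^3\|\nabla V\|^2\le C\Lambda\|V\|^2+C(h^3+\Lambda\alpha)\|V\|+\alpha|\langle E,V\rangle|.
\]
If $\Lambda\le h$, then $\alpha\le h^3$ and the last term is $O(h^3\|V\|)$. If $\Lambda\ge h$, we use the trace inequality $\sup_y\|V\|_{L^2_x}^2\le2\|V\|_{L^2}\|\de_yV\|_{L^2}$. Together with \eqref{eq:key} and Lemma \ref{lem:rules}(a), it gives
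\begin{align*}
\alpha|\langle E,V\rangle|&\lesssim\alpha\tau^{1/2}h^{1/2}\big(\|V\|\,\|\nabla V\|\big)^{1/2}\le\alpha\big(\Lambda^{1/2}\|V\|\cdot h^{3/2}\|\nabla V\|\big)^{1/2}.
\end{align*}
By Young's inequality, the last term is then at most $c_1h^3\|\nabla V\|^2+C\Lambda\|V\|^2+C\alpha^2$. In both cases, for any $T>0$,
\[
\frac d{dt}\|V\|^2\lesssim\Lambda\|V\|^2+h^3\|V\|+\alpha^2\le\Big(\Lambda+\frac1T\Big)\|V\|^2+h^6T+\alpha^2 .
\]
Gronwall's lemma gives $\|V(T)\|^2\lesssim(\alpha^2T+h^6T^2)e^{C\Lambda T}$. This implies \eqref{eq:stab}, because $T\le\Lambda^{-1}e^{\Lambda T}$, $\alpha^2/\Lambda=\delta\eps^{5/6}\sigma^{-10/3}$ and $h^3=\eps\sigma^{-2}$.
\end{proof}

\subsection*{Plan of the paper}
Section \ref{sec:linear} constructs the inviscid waves and the linear boundary layer. Section \ref{sec:nonlinear} corrects the quadratic term and proves \eqref{eq:key}.

\section{Linear analysis}\label{sec:linear}

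In this section $\nu=\nu_0h^3$ and $\kappa=\kappa_0h^3$. A field with stream function $\psi$ solves $\LL\W+\nabla p=0$ for some $p$ if and only if
\begin{equation}\label{eq:psi}
(\de_t-\nu\Delta)\Delta\psi=(s\de_y-c\de_x)b,\qquad(\de_t-\kappa\Delta)b=-(s\de_y-c\de_x)\psi .
\end{equation}

\subsection{Incident and radiated waves}
Let $g(t,x)$ be real and band-limited. We call $g$ \emph{incoming} if $|\omega-s\sgn k|\lesssim\tau$ on the support of $\widehat g$, and \emph{outgoing} if $\dist(\omega,\{0,\pm2s\})\lesssim\tau$ there. We choose the following root of \eqref{eq:disp}, with the sign $+$ in the incoming case and $-$ in the outgoing case:
\[
m=k\cot\big(\gamma\pm\sgn(k)\arcsin\omega\big)\quad\text{if }|\omega|<1,\qquad
m=\frac{-sck+i|k\omega|\sqrt{\omega^2-1}}{\omega^2-s^2}\quad\text{if }|\omega|>1 .
\]
Let $\ZZ(g)$ be the field defined by
\[
\widehat\psi=\widehat g\,e^{imy},\qquad\widehat b=\beta_0\widehat\psi,\qquad\beta_0=\frac{sm-ck}{\omega}.
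\]

\begin{lemma}\label{lem:waves}
The field $\ZZ(g)$ is a real beam wave and solves \eqref{eq:psi} with $\nu=\kappa=0$. It satisfies $\ZZ(g)\prec[g]$, and $\|\nabla^j\ZZ(g)(t)\|\lesssim[g]$ for all $j\ge0$ and all $t$.
\end{lemma}

\begin{proof}
The equations follow from \eqref{eq:disp}, and reality from $m(-\omega,-k)=-\overline{m(\omega,k)}$. The argument of the cotangent stays away from $\pi\mathbb Z$: it is close to $2\gamma$ in the incoming case, while in the outgoing case $|\omega|$ stays away from $s$. Hence $|m|\lesssim|k|$, and $|\beta_0|=|k^2+m^2|^{1/2}\lesssim|k|$. Since $\im m\ge0$, we get $\ZZ(g)\prec[g]$.

For the $L^2$ bound we claim that, for fixed $k\ne0$ and $f$ supported in the relevant frequencies,
\[
\Big\|\int f(\omega)e^{imy}\,d\omega\Big\|^2_{L^2(y>0)}\lesssim|k|^{-1}\int|f|^2\,d\omega .
\]
The part $|\omega|<1$ consists of at most three intervals, on each of which $m$ is real and $|\de_\omega m|\ge|k|$. There we take $m$ as the variable and apply Plancherel's theorem. For $|\omega|>1$ we have $\|e^{imy}\|^2_{L^2(y>0)}=(2\im m)^{-1}\lesssim|k|^{-1}(|\omega|-1)^{-1/2}$. This is integrable in $\omega$, so the inequalities of Minkowski and Cauchy--Schwarz give the claim. The amplitude of $\nabla^j\ZZ(g)$ is $O(|k|\,|\widehat g|)$. Plancherel's theorem in $x$ now yields $\|\nabla^j\ZZ(g)(t)\|^2\lesssim\tau\iint|k|\,|\widehat g|^2\lesssim[g]^2$.
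\end{proof}

Denote the rescaled incident wave by $I$. By \eqref{eq:inc}, its stream function is
\[
\psi_I=-\frac i\tau\int_0^{2\pi}\!\!\int_{\eta\sigma}^M\Psi(K/\sigma,\theta)\,e^{-i\omega t+ikx+imy}\,dK\,d\theta .
\]
The Jacobian of $(K,\theta)\mapsto(k,\omega)$ is $|\sin(\theta+\gamma)\cos\theta|$, which is close to $c\sin2\gamma>0$. Therefore
\begin{equation}\label{eq:g0}
I=\ZZ(g_0),\qquad g_0\text{ incoming},\qquad|\widehat g_0|\lesssim\tau^{-1}\mathbf 1_{\{\sigma\lesssim|k|\lesssim1\}},\qquad[g_0]\lesssim1 .
\end{equation}

\subsection{The boundary layer in the near-critical regime}

\begin{proposition}\label{prop:lin}
There is a real, divergence-free layer $B$, with the same frequencies $(\omega,k)$ as $I$, such that $\LL B+\nabla p=0$ for some $p$ and $\W^0=I+B$ satisfies \eqref{eq:bc}. Moreover,
\begin{equation}\label{eq:B}
\de_yB\prec h^{-2}\rho^{7/2},\qquad B\prec h^{-1}r\rho^{5/2},\qquad w^0\prec r^2 .
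\end{equation}
\end{proposition}

The factors $r$ and $r^2$ express that the solution is small in the sublayer. It suffices to treat $k>0$, since the part $k<0$ is defined by complex conjugation. Put $q=\lambda^2-k^2$. The mode $(\psi,b)=(1,\beta)e^{-i\omega t+ikx-\lambda y}$ solves \eqref{eq:psi} if
\[
\beta=-\frac{s\lambda+ick}{i\omega+\kappa q}
\]
and $\lambda$ is a root of
\begin{align*}
P(\lambda)&=(i\omega+\nu q)(i\omega+\kappa q)q+(s\lambda+ick)^2\\
&=\nu\kappa q^3+i\omega(\nu+\kappa)q^2-(\omega^2-s^2)\lambda^2+2isck\lambda+(\omega^2-c^2)k^2 .
\end{align*}
Let $N=k^{1/3}/h$, and note that $k/N=h^3N^2=O(h)$. Below, $o(1)$ refers to $h\to0$ and is uniform on the support of $\widehat g_0$.

\begin{lemma}[Three decaying modes]\label{lem:roots}
The polynomial $P$ has roots
\[
\lambda_j=N(X_j+o(1))\quad(j=1,2),\qquad\lambda_3=h^{-3/2}(X_3+o(1)),
\]
where $|X_j|\lesssim1$ and $\re X_j\gtrsim1$ for $j=1,2,3$, and $|X_1-X_2|\gtrsim1$. The corresponding values of $\beta$ are $\beta_j=i\lambda_j(1+O(h))$ for $j=1,2$, and $\beta_3=\lambda_3(-i\nu_0/\kappa_0+o(1))$.
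\end{lemma}

\begin{proof}
The real number $\xi=(\omega^2-s^2)N/k$ is bounded, since $|\xi|\lesssim\tau h^{-1}k^{-2/3}=(\sigma/k)^{2/3}$. For bounded $X$,
\[
\frac{P(NX)}{ikN}=XQ_\xi(X)+O(h),\qquad Q_\xi(X)=s(\nu_0+\kappa_0)X^3+i\xi X+2sc .
\]
The cubic $Q_\xi$ has no root on the imaginary axis. Indeed, $\im Q_\xi(iY)=-s(\nu_0+\kappa_0)Y^3$ for real $Y$, and $Q_\xi(0)\neq0$. It has no double root either, because a zero of $3Q_\xi-XQ_\xi'=2i\xi X+6sc$ is purely imaginary. By continuity from $\xi=0$, it has exactly two roots $X_1,X_2$ in the right half-plane. Compactness in $\xi$ makes the bounds on them uniform, and Rouch\'e's theorem gives $\lambda_1,\lambda_2$. Similarly,
\[
h^3P(h^{-3/2}X)=X^4\big(\nu_0\kappa_0X^2+is(\nu_0+\kappa_0)\big)+O(h)
\]
gives $\lambda_3$, where $X_3^2=-is(\nu_0+\kappa_0)/(\nu_0\kappa_0)$ and $\re X_3>0$. Finally, $k/\lambda_j=O(h)$ for all $j$. The denominator $i\omega+\kappa q$ equals $is+O(h)$ for $j=1,2$, and $-is\kappa_0/\nu_0+o(1)$ for $j=3$.
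\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Define $B$ by $(\widehat\psi,\widehat b)=\widehat g_0\sum_{j=1}^3a_j(1,\beta_j)e^{-\lambda_jy}$. The conditions \eqref{eq:bc} for $I+B$ read
\[
\sum a_j=-1,\qquad\sum a_j\lambda_j=im,\qquad\sum a_j\lambda_j\beta_j=im\beta_0 .
\]
Divide these equations by $1,N,N^2$, and take $a_1$, $a_2$ and $a_3/(h^3N^2)$ as unknowns. The right-hand side is bounded, and the matrix is
\[
\begin{pmatrix}1&1&0\\X_1&X_2&0\\iX_1^2&iX_2^2&-i\nu_0X_3^2/\kappa_0\end{pmatrix}+o(1).
\]
It is uniformly invertible. So the system is solvable, with $a_1,a_2=O(1)$ and $a_3=O(h)$.

The substitution $k=v^3$ gives $\int_0^CN^{2n+2}e^{-2c_0Ny}\,dk\lesssim h^{-2n-2}\rho^{2n+5}$. By \eqref{eq:g0}, it follows that
\[
[\de_y^nB]\lesssim h^{-n-1}\rho^{n+5/2}+h^{-1/2}h^{-3n/2}e^{-c_0z}\qquad(n\ge0).
\]
By Lemma \ref{lem:rules}(d), this gives $\de_yB\prec h^{-2}\rho^{7/2}$ and $[B]\lesssim h^{-1}\rho^{5/2}$.

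At the wall, the velocity of $B$ is opposite to that of $I$, and
\[
\sum a_j\beta_j=i(a_1\lambda_1+a_2\lambda_2)+O(1)+a_3\beta_3=i(im-a_3\lambda_3)+O(1)+a_3\beta_3=O(h^{-1/2}).
\]
Hence $[B](0)\lesssim h^{-1/2}$, and for $y\le h$ we get $[B]\lesssim h^{-1/2}+yh^{-2}\lesssim r/h$. Since $r=1$ for $y\ge h$, this proves the second bound in \eqref{eq:B}; its derivatives are covered by the first bound. Finally, $u^0\prec r/h$, and $w^0=w_I+\int_y^\infty\de_xu_B\prec1$ by Lemma \ref{lem:rules}(c). Lemma \ref{lem:rules}(e) then gives $w^0\prec r^2$.
\end{proof}

\section{The weakly nonlinear system}\label{sec:nonlinear}

We correct the whole quadratic term, except for the interaction of $I$ with itself.

\begin{proposition}\label{prop:nonlin}
There are real layers $G,E$, with $G$ divergence-free, and a wave $Z=\ZZ(g)$ with $g$ outgoing, such that $\W^1=G+Z$ satisfies \eqref{eq:bc} and, for some pressure $\pi$,
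\[
\LL G+\nabla\pi=-\uu^0\cdot\nabla\W^0+\uu_I\cdot\nabla I+E .
\]
Moreover,
\[
G\prec h^{-2}\rho,\qquad[g]\lesssim h^{-1},\qquad w^1\prec r/h,\qquad E\prec r^{-2}\rho^{3/2}.
\]
\end{proposition}

\begin{corollary}[The approximate solution]\label{cor:app}
The field $\Wa=\W^0+\alpha\W^1$ has the form stated in Theorem \ref{thm:main}, satisfies \eqref{eq:bc} and belongs to $C^1(\R;H^2)$. It solves \eqref{eq:scaled} up to a remainder $R_1+\alpha E$ for which \eqref{eq:key} holds.
\end{corollary}

\begin{proof}
We take $\W_{\rm BL}=B+\alpha G$, and split $\alpha Z$ into $\W_{\rm MF}+\W_{\rm II}$ according to the time frequency. The regularity follows from Lemmas \ref{lem:rules} and \ref{lem:waves}. Since $I$ and $Z$ solve the inviscid linear system, the remainder is $R_1+\alpha E$ with
\[
R_1=-h^3D\Delta(I+\alpha Z)+\alpha\,\uu_I\cdot\nabla I+\alpha^2\big(\ua\cdot\nabla\W^1+\uu^1\cdot\nabla\W^0\big).
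\]
The first term has norm $O(h^3)$, by Lemma \ref{lem:waves} and $\alpha\lesssim h^2$.

For the second term, let $\de_*=\de_y-\cot(2\gamma)\de_x$. This operator multiplies the amplitude of $I$ by $i(m-k\cot2\gamma)=O(\tau)$. Since
\[
\uu_I\cdot\nabla I=\de_*\psi_I\,\de_xI-\de_x\psi_I\,\de_*I,
\]
Lemmas \ref{lem:rules}(a) and \ref{lem:waves} give $\alpha\|\uu_I\cdot\nabla I\|\lesssim\alpha\tau\lesssim h^3$.

For the third term, note that both $\ua$ and $h\uu^1$ are velocities $\uu$ with $u\prec h^{-1}$ and $w\prec r$. Both $\W^0$ and $h\W^1$ are the sum of a layer $\prec h^{-1}\rho$ and a wave whose gradient has norm $O(1)$. Applied to such a layer, $\uu\cdot\nabla$ gives a term $\prec h^{-2}\rho$, of norm $O(h^{-1})$. Applied to such a wave, it gives a term of norm $O(\|\uu\|_{L^\infty})=O(h^{-1})$. So the third term has norm $O(\alpha^2h^{-2})=O(\Lambda\alpha)$.

The bounds on $E$ follow from Lemma \ref{lem:rules}(a) and $1/r\le1+h/(y+h^{3/2})$, which give
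\[
\int_0^\infty r^{-2}\rho^{3/2}\,dy\lesssim h^{1/2},\qquad\int_0^\infty r^{-4}\rho^3\,dy\lesssim h^{-1/2}.
\]
Finally, $\nabla\W^0\prec h^{-2}$ by \eqref{eq:B}, and $\alpha\nabla\W^1\prec\alpha h^{-2}/d\lesssim h^{-3/2}$.
\end{proof}

\subsection{Non-resonant forcing}

\begin{lemma}\label{lem:solve}
Let $\ell\in\{0,2\}$ and $n>1$. Let $F=(F_u,F_w,F_b)\prec r^\ell\rho^n$ be a real layer whose time frequencies lie within $O(\tau)$ of $\{0,\pm2s\}$. Then there are real layers $G,E$ and an outgoing $g$, all with the frequencies of $F$, such that $G$ is divergence-free, $G+\ZZ(g)$ satisfies \eqref{eq:bc}, and
\[
\LL G+\nabla\pi=F+E
\]
for some $\pi$. They satisfy
\[
G\prec\rho^{n-1},\qquad w_G\prec h\rho^{n-1},\qquad[g]\lesssim h,\qquad E\prec hr^{\ell-2}\rho^{n-1}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the equation.} Solve
\[
\de_tu-sb=F_u,\qquad\de_tb+su=F_b
\]
by Fourier transform in $t$. The determinant $s^2-\omega^2$ is bounded away from zero, so $u,b\prec r^\ell\rho^n$. Set
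\[
\psi=-\int_y^\infty u,\qquad w=-\de_x\psi,\qquad\pi=-\int_y^\infty(F_w+cb).
\]
These three functions are $\prec h\rho^{n-1}$ by Lemma \ref{lem:rules}(c). Since $h\le r^2$, the field $G'=(u,w,b)$ is $\prec r^\ell\rho^{n-1}$. Therefore, by Lemma \ref{lem:rules}(b),
\[
\LL G'+\nabla\pi-F=(\de_x\pi,\,\de_tw,\,cw)-h^3D\Delta G'\prec hr^{\ell-2}\rho^{n-1}.
\]

\textbf{Step 2: the normal velocity.} Take $g=-\psi|_{y=0}$ and $Z=\ZZ(g)$. Then $[g]\lesssim h$, $Z\prec h$, and $w+w_Z=0$ at the wall.

\textbf{Step 3: the other two boundary conditions.} The remaining traces are
\[
f_1=(u+u_Z)|_{y=0},\qquad f_2=h^{3/2}\de_y(b+b_Z)|_{y=0}.
\]
Since $r(0)=h^{1/2}$ and $d(0)=h^{3/2}$, we have $[f_1]+[f_2]\lesssim h^{\ell/2}$. Let $G''$ be the field with stream function and buoyancy
\[
\psi''=h^{3/2}f_1\,(e^{-2z}-e^{-z}),\qquad b''=f_2\,e^{-z}.
\]
It cancels both traces, and its normal velocity vanishes at the wall. By Lemma \ref{lem:rules}(d) and $h^{1/2}\le r$, we have $G''\prec hr^{\ell-2}\rho^n$ and $w''\prec h^{3/2}\rho^n$. By Lemma \ref{lem:rules}(b), $\LL G''$ obeys the same bound as $G''$.

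So $G=G'+G''$ and $E=\LL G+\nabla\pi-F$ satisfy all the estimates. They are layers, because Step 1 only multiplies the modes of $F$ by scalars and matrices, and Step 3 adds modes with decay rates $h^{-3/2}$ and $2h^{-3/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonlin}}
We have $\uu^0\cdot\nabla\W^0-\uu_I\cdot\nabla I=F_1+F_2$, where, by \eqref{eq:B} and $I\prec1$,
\[
F_1=u_B\de_xB+w^0\de_yB\prec h^{-2}r^2\rho^{7/2},\qquad
F_2=u_I\de_xB+\uu_B\cdot\nabla I\prec h^{-1}\rho^{5/2}.
\]
Each product contains a factor from $B$, so $F_1$ and $F_2$ are layers. Their time frequencies lie within $O(\tau)$ of $\{0,\pm2s\}$.

We apply Lemma \ref{lem:solve} twice, after scaling by the constant factors $h^{-2}$ and $h^{-1}$. With $(\ell,n)=(2,\frac72)$ and the forcing $-F_1$, it gives $G_1$, $g_1$ and an error $E_1\prec h^{-1}\rho^{5/2}$. With $(\ell,n)=(0,\frac52)$ and the forcing $-F_2-E_1$, it gives $G_2$, $g_2$ and an error $E\prec r^{-2}\rho^{3/2}$.

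Put $G=G_1+G_2$ and $g=g_1+g_2$. The equation and the boundary conditions hold, and
\[
G\prec h^{-2}\rho,\qquad w_G\prec h^{-1},\qquad[g]\lesssim h^{-1}.
\]
Lemma \ref{lem:rules}(e), applied to $h\uu^1$ with $\ell=0$, gives $w^1\prec r/h$. This proves Proposition \ref{prop:nonlin} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The profiles $G''$ are not modes of the linear system, unlike the sublayer correctors of \cite{BP}. Their contribution to $\Wa$ has norm $O(\alpha h^{1/4})$, which is below the bound on the remainder. When $\Lambda\approx1$ the proof is shorter still. The first application of Lemma \ref{lem:solve} already leaves a remainder of norm $O(\alpha)$, and Gronwall's lemma concludes. The second application and the trace inequality serve only to obtain the prefactor in \eqref{eq:stab} for small $\Lambda$.
\end{remark}

\end{document}
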